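\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\Pi_2^p}
\newcommand{\finish}{\hfill\rule{3mm}{3mm}\par\medskip}

\begin{document}
\title{The Complexity of Group Connectivity with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of group connectivity, the nonhomogeneous form of nowhere-zero flows introduced by Jaeger, Linial, Payan and Tarsi (1992). For every finite abelian group $A$ of order at least three, deciding whether a graph is $A$-connected is $\PP$-complete. This confirms a conjecture of Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal, who noted that no hardness result was known. For groups of odd order the problem stays $\PP$-complete on planar graphs.
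We also prove a dichotomy: for every $A$ and $\lambda$, either all $\lambda$-edge-connected graphs are $A$-connected, or the problem is $\PP$-complete on them. The two cases in which the alternative is undecided are exactly the $\Z_3$- and $\Z_5$-group connectivity conjectures. In particular, unless the polynomial hierarchy collapses, every $5$-edge-connected graph is $\Z_3$-connected if and only if the $\Z_3$-connected ones among them have short certificates.
The theorems that $5$-edge-connected planar graphs and graphs with three edge-disjoint spanning trees are $\Z_3$-connected both turn out to mark a jump from trivial to $\PP$-complete.
\\[2mm]
\textbf{Keywords:} nowhere-zero flow; group connectivity; modulo orientation; group coloring; polynomial hierarchy
\\[2mm]
\textbf{AMS Subject Classification (2020):} 05C21, 05C15, 05C40, 68Q17
\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. Loops are discarded whenever they arise. Throughout, $A$ is a fixed finite abelian group of order $k\ge 3$. Fix an orientation of a graph $G$. The \emph{boundary} $\partial f(v)$ of a function $f:E(G)\to A$ is its sum over the edges leaving $v$ minus its sum over the edges entering $v$, and $f$ is a \emph{flow} if $\partial f=0$. The graph $G$ is \emph{$A$-connected} if every $\beta:V(G)\to A$ with zero sum is the boundary of some $f:E(G)\to A\setminus\{0\}$. Jaeger, Linial, Payan and Tarsi \cite{JLPT} introduced this notion and proposed the following two statements. They imply Tutte's $3$-flow conjecture (see \cite{Koch01}) and his $5$-flow conjecture, respectively.

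\begin{center}
{\bf 3GCC:} {\em Every $5$-edge-connected graph is $\Z_3$-connected.}\\[1mm]
{\bf 5GCC:} {\em Every $3$-edge-connected graph is $\Z_5$-connected.}
\end{center}

Li \cite{Li} showed that 3GCC is equivalent to several flow extension statements. We collect the main known sufficient conditions for group connectivity. Here $\tau_f(G)$ is the largest total weight of a fractional packing of spanning trees in $G$.

\begin{theorem}\label{known} A graph $G$ is $A$-connected in each of the following cases.\\
(i) {\em(\cite{JLPT})} $G$ is $4$-edge-connected and $k\ge4$, or $G$ is $3$-edge-connected and $k\ge 6$.\\
(ii) {\em(\cite{LTWZ})} $G$ is $6$-edge-connected and $A=\Z_3$.\\
(iii) {\em(\cite{LL,RTY})} $G$ is planar and $5$-edge-connected, and $A=\Z_3$.\\
(iv) {\em(Jafari \cite{Jaf})} $\tau_f(G)\ge 3$ and $A=\Z_3$.
\end{theorem}

A basic question is whether such conditions can be completed to a characterization. A close relative of the problem does have one. Call $\pi:V(G)\to\Z_q$ a \emph{prescription} if its sum is $|E(G)|$ modulo $q$, and say that an orientation \emph{realizes} $\pi$ if its outdegrees agree with $\pi$ modulo $q$. Thus $G$ is $\Z_3$-connected if and only if all prescriptions modulo $3$ are realizable. Jafari \cite{Jaf} recently proved that all prescriptions modulo $q$ are realized by \emph{strongly connected} orientations if and only if $\tau_f(G)>q$. This condition can be tested in polynomial time.

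For group connectivity itself, the definition places the problem in $\PP$, the class of problems of the form ``for all $x$ there is a $y$ passing a polynomial-time test'', with $x$ and $y$ of polynomial length. Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal \cite{HMS} conjectured that it is $\PP$-complete. Their evidence was the $\PP$-completeness of choosability \cite{ERT} and of group coloring \cite{Kral,KN}. They pointed out that the graphs in the group coloring proofs are nonplanar, so that duality does not help, and that no hardness result at all was known for group connectivity. Our main result proves their conjecture for every group of order at least three.

\begin{theorem}\label{main} Each of the following problems is $\PP$-complete.\\
(i) Deciding whether a graph is $A$-connected, for every fixed $A$ with $|A|\ge3$.\\
(ii) Deciding whether a planar graph is $A$-connected, for every fixed $A$ of odd order $|A|\ge 3$.\\
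(iii) Deciding whether all prescriptions modulo $q$ are realizable in a graph, for every fixed $q\ge3$.
\end{theorem}

So, unless the polynomial hierarchy collapses, neither $A$-connectivity nor its failure has certificates that can be checked in polynomial time. In particular, no list of efficiently checkable reductions generates all $A$-connected graphs, and no list of efficiently checkable obstructions explains all the others. Part (iii) shows that strong connectivity is essential in Jafari's criterion.

The hardness persists up to the exact edge-connectivity at which the problem becomes trivial, even where that value is unknown.

\begin{theorem}\label{dich} For every $\lambda\ge1$, either every $\lambda$-edge-connected graph is $A$-connected, or $A$-connectivity is $\PP$-complete on $\lambda$-edge-connected graphs. If $|A|$ is odd, the same holds within planar graphs.
\end{theorem}

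\begin{theorem}\label{sharp} $A$-connectivity is $\PP$-complete on each of the following classes.\\
(a) $4$-edge-connected planar graphs, when $A=\Z_3$.\\
(b) $3$-edge-connected graphs, when $|A|=4$.\\
(c) $2$-edge-connected graphs, when $|A|\ge5$.\\
(d) Graphs with $\tau_f>3-\varepsilon$, when $A=\Z_3$ and $\varepsilon>0$ is fixed.
\end{theorem}

Together with Theorem \ref{known}, this classifies the problem on $\lambda$-edge-connected graphs for all pairs $(A,\lambda)$ except $(\Z_3,5)$ and $(\Z_5,3)$. We do not settle 3GCC or 5GCC. However, Theorem \ref{dich} shows that there is nothing intermediate between these conjectures and full intractability.

\begin{corollary}\label{equiv} Assume $\Sigma_2^p\ne\PP$. The following are equivalent.\\
(a) {\em(3GCC)} Every $5$-edge-connected graph is $\Z_3$-connected.\\
(b) $\Z_3$-connectivity of $5$-edge-connected graphs is decidable in polynomial time.\\
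(c) $\Z_3$-connectivity of $5$-edge-connected graphs belongs to {\rm NP} or to {\rm coNP}.\\
The same holds for 5GCC, with $\Z_5$ and $3$-edge-connected graphs.
\end{corollary}

By duality, Theorem \ref{sharp}(a) also says that group colorability with $\Z_3$ is $\PP$-complete for triangle-free planar graphs. It is trivial for planar graphs of girth five by Theorem \ref{known}(iii). For ordinary $3$-coloring, in contrast, both classes are covered by Gr\"otzsch's theorem.

Our reductions follow the general plan of Erd\H{o}s, Rubin and Taylor \cite{ERT}, with gadgets for quantifiers, for clauses and for copying a signal. Their planar choosability counterpart is due to Gutner \cite{Gut}. The new difficulty is conservation of flow: a signal cannot be read at one place without disturbing the edges that carry it further. Lemma \ref{universal} and the selectors of Section \ref{planar} are designed to overcome this. Theorem \ref{dich} is modeled on Kochol's dichotomy \cite{Koch98} for nowhere-zero $5$-flows.

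Section \ref{general} proves Theorem \ref{main}(i)(iii), and Section \ref{planar} proves Theorem \ref{main}(ii). The applications are derived in Section \ref{connected}.

\section{General Graphs}\label{general}

\subsection{Preliminaries}

Membership in $\PP$ is immediate for all our problems, so only hardness needs proof. We reduce from the $\PP$-complete problem \cite{Sto,Wra} of deciding the truth of
\begin{equation}\label{qbf}
\Psi=\forall\, \xi_1,\dots,\xi_m\ \exists\,\eta_1,\dots,\eta_n\ \psi,
\end{equation}
where $\psi$ is in conjunctive normal form (CNF) with three literals per clause. Fix two distinct nonzero elements $g,s\in A$, taking $g=1$ and $s=2$ if $A=\Z_k$.

Let $H$ be a connected oriented graph in which every edge has a \emph{size} $\ell(e)\in\{2,\dots,k\}$. A \emph{list assignment} gives each edge a set $L(e)\subseteq A$ of $\ell(e)$ elements. It is \emph{feasible} if some flow $f$ has $f(e)\in L(e)$ for all $e$.

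\begin{lemma}\label{lists}
(i) Obtain $G_1$ from $H$ by replacing each edge $e$ with a directed path of length $k-\ell(e)$, contracting $e$ if $\ell(e)=k$. Then $G_1$ is $A$-connected if and only if every list assignment is feasible.

(ii) Let $A=\Z_k$, and obtain $G_2$ from $H$ by replacing each $e$ with $\ell(e)-1$ parallel edges. All prescriptions modulo $k$ are realizable in $G_2$ if and only if every list assignment by intervals $t(e)+\{0,\dots,\ell(e)-1\}$ is feasible.
\end{lemma}
\begin{proof}
In a connected graph every zero-sum function is the boundary of some edge function.

(i) A flow $f$ differs from $h$ on every edge exactly when $f-h$ is nowhere zero with boundary $-\partial h$. Hence, as observed in \cite{JLPT}, $G_1$ is $A$-connected if and only if any choice of one forbidden value per edge is avoided by a flow. A flow is constant along each path, and the path forbids an arbitrary nonempty set of at most $k-\ell(e)$ values. Contracting an edge removes all restrictions on its value.

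(ii) Suppose $j(e)$ copies of $e$ are directed like $e$. The outdegrees then equal $\partial j$ plus a fixed function. Also, $t+j$ is a flow exactly when $\partial j=-\partial t$.
\end{proof}

The next lemma is a form of the familiar fact that an odd cycle can be colored from lists of size two unless all the lists agree \cite{ERT}.

\begin{lemma}\label{triangle}
Let $L_a,L_b,L_c\subseteq A$ have sizes $2,3,3$, and let $h_1,h_2,h_3\in A$. For all pairs $(\mu,\nu)\in A^2$ except at most one, there are $a\in L_a$, $b\in L_b\setminus\{\mu\}$ and $c\in L_c\setminus\{\nu\}$ with
\[
b-c\ne h_1,\qquad b-a\ne h_2,\qquad a-c\ne h_3 .
\]
\end{lemma}
\begin{proof}
If some $b\in L_b\setminus\{\mu\}$ lies outside $L_a+h_2$, choose it, then choose $c$, and then $a$. So for an exceptional pair, $\mu$ is the only element of $L_b$ outside $L_a+h_2$. In the same way, $\nu$ is the only element of $L_c$ outside $L_a-h_3$.
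\end{proof}

A \emph{system} consists of a tree with root $r$, together with further directed edges called \emph{variables}. Tree edges point towards $r$ and have size $k-1$. Variables have size $2$ or $3$. We use the same letter for a variable and for its value. For a vertex $u\neq r$, let $\sigma(u)$ be the sum of the variables entering the subtree at $u$ minus the sum of those leaving it. Any values of the variables extend uniquely to a flow, and this flow has value $\sigma(u)$ on the tree edge leaving $u$.

A list assignment therefore amounts to a list for each variable and a forbidden value $h(u)$ for each $u\neq r$. A \emph{solution} picks the variables from their lists so that
\[
\sigma(u)\ne h(u)\qquad\text{for all }u\ne r .
\]
The assignment is \emph{standard} if every variable has the list $\{0,g\}$ or $\{0,g,s\}$.

A \emph{gadget} is a system in which some variables of size $2$ with tail $r$ are designated as \emph{ports}. Let $\F$ be a family of sets of ports, closed under taking subsets. The gadget \emph{implements} $\F$ if the following hold.
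\begin{itemize}
\item[(I1)] For every assignment and every $Y\in\F$, any values of the ports in $Y$, taken from their lists, extend to a solution.
\item[(I2)] There is a standard assignment such that, in each of its solutions, the set of ports with value $0$ belongs to $\F$.
\end{itemize}

Gadgets are combined by identifying their roots and linking pairs of ports. To \emph{link} ports $x$ and $y$, add new children $u_1,u_4,u_5$ of $r$ and new children $u_2,u_3$ of $u_1$. Add a variable $a:u_2\to u_3$ of size $2$ and variables $b:u_4\to u_2$ and $c:u_3\to u_5$ of size $3$. Finally, move the tails of $x$ and $y$ to $u_4$ and $u_5$, respectively. They then cease to be ports. The old sums $\sigma(u)$ are unchanged, and the new ones are
\[
\sigma(u_1)=b-c,\quad \sigma(u_2)=b-a,\quad \sigma(u_3)=a-c,\quad \sigma(u_4)=-b-x,\quad \sigma(u_5)=c-y .
\]

\begin{lemma}\label{link}
(i) For every assignment we can mark one value in the list of $x$ and one in the list of $y$ so that the five new constraints are solvable whenever $x$ or $y$ has its marked value.

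(ii) There is a standard assignment for the link under which every solution has $x=0$ or $y=0$.
\end{lemma}
\begin{proof}
(i) By Lemma \ref{triangle}, at most one pair $(x,y)$ does not extend. Mark values different from its coordinates.

(ii) Forbid $0,0,0,-s-g,s-g$ at $u_1,\dots,u_5$. If $x=y=g$, then $a,b,c$ are three distinct elements of $\{0,g\}$, which is impossible.
\end{proof}

\begin{observation}\label{compose}
Suppose that gadgets $\Gamma_i$ implement families $\F_i$. Identify their roots, link some disjoint pairs of ports, and keep some of the unlinked ports as ports. The result implements the family of all sets $Y$ of kept ports for which there are $Y_i\in\F_i$ whose union contains $Y$ and meets every linked pair.
\end{observation}

Indeed, for (I1) we solve each $\Gamma_i$ with the given values on $Y$ and with marked values on the linked ports of $Y_i$. For (I2) we combine the standard assignments and let $Y_i$ be the set of ports of $\Gamma_i$ with value $0$.

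\subsection{Proof of Theorem \ref{main}(i)(iii)}

Let $C_d$ be the gadget with one nonroot vertex $u$ and $d\ge1$ ports, all with head $u$. Its only constraint concerns the sum of the ports. Any one port can be chosen last so as to satisfy it, and forbidding $0$ prevents all ports from being $0$. Thus $C_d$ implements the family of proper subsets of its ports. With one more gadget we can implement every family.

\begin{lemma}\label{cnf}
Let $\mathcal N$ be a family of nonempty subsets of a finite set $X$. In time polynomial in $|X|+|\mathcal N|$ one can construct a gadget with port set $X$ that implements the family of sets containing no member of $\mathcal N$.
\end{lemma}
\begin{proof}
Define a gadget $S$ as follows. The vertices $u_1,u_4$ are children of $r$, the vertices $u_2,u_3$ are children of $u_1$, and $u_5$ is a child of $u_4$. There is a variable $a:u_5\to u_2$ of size $3$, and there are variables $b:u_3\to r$ and $c:u_2\to u_3$ of size $2$. The ports $x_0,x_1,x_2$ have heads $u_1,u_5,u_4$, respectively. Then
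\[
\begin{gathered}
\sigma(u_1)=a-b+x_0,\qquad \sigma(u_2)=a-c,\qquad \sigma(u_3)=c-b,\\
\sigma(u_4)=x_1+x_2-a,\qquad \sigma(u_5)=x_1-a .
\end{gathered}
\]
We claim that $S$ implements the family of subsets of $\{x_0\}$ and subsets of $\{x_1,x_2\}$.

Given $x_0$, choose $b,c,a,x_1,x_2$ in this order. Given $x_1$ and $x_2$, choose $a,c,b,x_0$ in this order. In both cases $a$ has to avoid two values and each other variable at most one. This proves (I1). For (I2), forbid $0,0,0,g-s,-s$ at $u_1,\dots,u_5$. If $x_0=0$, then $a,b,c$ are distinct, so $a=s$. The constraint at $u_5$ gives $x_1=g$, and then the constraint at $u_4$ gives $x_2=g$. The claim follows.

Now take $d\ge1$ copies of $S$ and link the port $x_2$ of each copy to the port $x_0$ of the next. Keep $x_0$ of the first copy as the \emph{input} and the $d$ ports $x_1$ as \emph{outputs}. By Observation \ref{compose}, this gadget implements the family of sets that do not contain both the input and an output.

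For each $x\in X$ take such a gadget with $|\mathcal N|+1$ outputs, and call its input $x$. For each $N\in\mathcal N$ take a copy of $C_{|N|}$, and link its ports to unused outputs of the gadgets of the elements of $N$, one for each element. Keep only the inputs as ports. By Observation \ref{compose}, a set $Y\subseteq X$ is in the implemented family exactly when every $N$ has an element outside $Y$.
\end{proof}

The gadgets so far have a single worst assignment. For a universal quantifier we need two bad behaviors, each of which can be enforced, but never both at once. We obtain this from the parallelogram law in $A$.

Let $I$ be the gadget of Lemma \ref{cnf} with ports $x_1,x_2,y_1,y_2,w$ and
\[
\mathcal N=\bigl\{\{x_1,x_2\},\ \{y_1,y_2\},\ \{x_1,y_1,w\}\bigr\}.
\]
Rename its root $p$, make $p$ a child of a new root $r$, and give $p$ a new child $p'$. Move the tails of $x_1,x_2,y_1,y_2$ to $r$, and move the tail of $w$ to $p'$. Add ports $z:r\to p'$ and $t:r\to p$. The resulting gadget $U$ has the six ports $x_1,x_2,y_1,y_2,z,t$. Its constraints are those of $I$, together with two more on
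\[
\sigma(p')=z-w,\qquad \sigma(p)=z+t+x_1+x_2+y_1+y_2 .
\]
Suppose one value is marked in the list of each of the six ports. In a solution, regard a port as true when it has its marked value, and put
\begin{align*}
P&=(x_1\wedge x_2)\vee(y_1\wedge y_2)\vee(t\wedge x_1\wedge y_1)\vee\bigl(t\wedge z\wedge(x_1\vee x_2)\wedge(y_1\vee y_2)\bigr),\\
Q&=z\wedge x_1\wedge y_1 .
\end{align*}

\begin{lemma}\label{universal}
(i) For every assignment and every choice of marks, some solution of $U$ satisfies $P$ or $Q$.

(ii) With all marks equal to $0$, there is a standard assignment under which no solution satisfies $P$, and another under which no solution satisfies $Q$.
\end{lemma}
\begin{proof}
(i) Suppose that no solution satisfies $P$ or $Q$. Write $z^*$ and $t^*$ for the marked values of $z$ and $t$. Every solution of $I$ extends to $U$, by choosing $z$ and then $t$. Hence in a solution of $I$ at most one of $x_1,x_2$ and at most one of $y_1,y_2$ is true. Let $\theta_{ij}$ be the value of $x_1+x_2+y_1+y_2$ when exactly $x_i$ and $y_j$ are true. As the lists have two elements, these values are well defined and
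\begin{equation}\label{para}
\theta_{11}+\theta_{22}=\theta_{12}+\theta_{21}.
\end{equation}

Let $(i,j)\ne(1,1)$. Choose $w$ in its list with $z^*-w\ne h(p')$. By (I1), the gadget $I$ has a solution with this $w$ in which $x_i$ and $y_j$ are true. Setting $z=z^*$ and $t=t^*$ makes $P$ true, so it must violate the only remaining constraint, the one at $p$. Thus $z^*+t^*+\theta_{ij}=h(p)$ for these three pairs. By (\ref{para}),
\begin{equation}\label{corner}
z^*+t^*+\theta_{11}=h(p).
\end{equation}

Now take a solution of $I$ in which $x_1$ and $y_1$ are true. If $z^*-w\ne h(p')$, set $z=z^*$ and choose $t$. This gives a solution satisfying $Q$. Otherwise, give $z$ its unmarked value and set $t=t^*$. The constraint at $p'$ holds since $z\ne z^*$, and so does the one at $p$, by (\ref{corner}). This solution satisfies $P$. Both cases are contradictions.

(ii) Use the assignment of $I$ given by (I2), and put $h(p)=2g$. In any solution the first two terms of $P$ are false. The last term is false too, since it would give $\sigma(p)=2g$. Moreover, $x_1=y_1=0$ forces $w=g$.

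If $h(p')=0$, then $x_1=y_1=0$ forces $z=0$. So the third term of $P$ implies the last one, and $P$ is false. If $h(p')=-g$, then $x_1=y_1=0$ forces $z=g$, and $Q$ is false.
\end{proof}

{\bf Proof of Theorem \ref{main}(i)(iii):} Given $\Psi$ as in (\ref{qbf}), take a copy of $U$ for each $\xi_i$ and a copy of $C_2$ for each $\eta_j$. Let $X$ be the set of all their ports. In $\psi$, replace $\xi_i$ and $\neg\xi_i$ by the formulas $P$ and $Q$ of the corresponding copy of $U$. Replace $\eta_j$ and $\neg\eta_j$ by the two ports of the corresponding copy of $C_2$. Each clause becomes a nonconstant monotone function of at most $18$ ports. So the result can be written in polynomial time as a CNF formula $\varphi$ without negations.

Let $\Gamma$ be the gadget of Lemma \ref{cnf} for a copy of $X$, with the clauses of $\varphi$ as $\mathcal N$. Identify all roots and link each element of $X$ to its copy in $\Gamma$. Call the resulting system $H$.

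Suppose that $\Psi$ is true, and consider any assignment for $H$. Mark the linked variables according to Lemma \ref{link}(i). By Lemma \ref{universal}(i), each copy of $U$ has a solution satisfying $P$ or $Q$. Let $\xi_i$ be true if this solution satisfies $P$, and false otherwise. Choose the $\eta_j$ so that $\psi$ holds, and solve each $C_2$ with the port of the true literal at its marked value.

The set $Y\subseteq X$ of ports at their marked values now satisfies $\varphi$. Hence $X\setminus Y$ contains no clause of $\varphi$. By (I1), $\Gamma$ has a solution in which the copies of the ports in $X\setminus Y$ have their marked values. Every link can then be solved, so the assignment is feasible.

Suppose that $\Psi$ is false, and fix values of the $\xi_i$ for which $\psi$ is unsatisfiable. In the copy of $U$ for $\xi_i$, use the assignment of Lemma \ref{universal}(ii) that excludes the formula replacing the false literal. Use (I2) for $\Gamma$ and for the copies of $C_2$, and use Lemma \ref{link}(ii) for the links.

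Assume that this standard assignment has a solution, and let $Y\subseteq X$ be the set of ports with value $0$. The copies of the ports in $X\setminus Y$ have value $0$, so $X\setminus Y$ contains no clause. That is, $Y$ satisfies $\varphi$. But $Y$ contains at most one port of each $C_2$, and it satisfies no formula replacing a false universal literal. This gives values of the $\eta_j$ satisfying $\psi$, a contradiction.

Hence $\Psi$ is true if and only if every assignment for $H$ is feasible, and (i) follows from Lemma \ref{lists}(i). If $A=\Z_q$, all lists of the infeasible assignment are intervals, namely $\{0,1\}$, $\{0,1,2\}$ and complements of single elements. So (iii) follows from Lemma \ref{lists}(ii).
\finish

\section{Planar Graphs}\label{planar}

In this section $k$ is odd. The root of a system is far from compatible with planarity, so we give a separate reduction in the dual language.

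\subsection{Preliminaries}

An oriented graph is \emph{$A$-colorable} if, for every choice of a forbidden difference on each edge, its vertices can be colored with elements of $A$ avoiding these differences. A connected plane graph is $A$-colorable if and only if its dual is $A$-connected \cite{JLPT}.

Let $D$ be a connected plane graph in which each vertex $v$ has a \emph{size} $\ell(v)\le3$ and is \emph{attached} to an incident face $F(v)$. Put a new vertex in each face, join $v$ to the vertex in $F(v)$ by $k-\ell(v)$ parallel edges, and delete isolated vertices. The resulting graph $D^+$ is plane and connected.

An \emph{assignment} for $D$ consists of lists $L(v)$ with $|L(v)|=\ell(v)$ and a forbidden difference for each edge. Then $D^+$ is $A$-colorable if and only if, for every assignment, there are \emph{shifts} $\rho(F)\in A$ of the faces and a coloring of $D$ that avoids the forbidden differences and gives each $v$ a color in $L(v)+\rho(F(v))$.

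The shifts are extra freedom that we must control. A \emph{stage} between two distinct faces $\alpha$ and $\omega$ is a triangle $uvw$ with all sizes $2$, in which $u$ and $v$ are attached to $\alpha$ and $w$ is attached to $\omega$. Put $\delta=\rho(\omega)-\rho(\alpha)$. For a given assignment, $\delta$ is \emph{good for $u$} if each color of $u$ extends to the stage, and similarly for $v$. The stage is \emph{matched} if the edge $uv$ forbids two of the four pairs of colors.

\begin{lemma}\label{stage}
(i) At most one value of $\delta$ is not good for $u$, and likewise for $v$.

(ii) In a matched stage, all values of $\delta$ except at most one are good for both $u$ and $v$.

(iii) A stage that is not matched can be colored for every $\delta$.
\end{lemma}
\begin{proof}
We may assume that $\rho(\alpha)=0$ and, after translating $L(u)$ and $L(v)$, that $uw$ and $vw$ forbid equal colors. A pair $(i,j)$ allowed by $uv$ fails to extend only if $\{i,j\}=L(w)+\delta$. In that case $i+j$ determines $2\delta$, and hence $\delta$, because $k$ is odd.

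If the stage is matched, then $L(v)=\{j_0,j_1\}$ and $L(u)=\{j_0+h,j_1+h\}$, where $h$ is the forbidden difference. The allowed pairs $(j_0+h,j_1)$ and $(j_1+h,j_0)$ have the same sum. This proves (ii), and (i) in this case.

Otherwise some color of $u$ is in no forbidden pair, and it extends by coloring $w$ and then $v$. The other color of $u$ is in an allowed pair, which fails to extend for at most one $\delta$. The argument for $v$ is symmetric.
\end{proof}

We build $D$ from the pieces below. A piece has \emph{terminals}, which are the places where edges to other pieces will end. Several terminals may lie at one vertex.

\begin{itemize}
\item A \emph{clause piece} is a vertex of size $d\le3$ with $d$ terminals. It can avoid prescribed colors at any $d-1$ of them.

\item A \emph{variable piece} is a triangle $abc$ with sizes $2,3,3$, with one terminal at $b$ and two at $c$. Coloring in the order $a,b,c$ avoids a prescribed color at the terminal at $b$. The order $c,a,b$ avoids prescribed colors at both terminals at $c$.

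\item A \emph{connector} is a triangle $abc$ with sizes $2,3,3$, with one terminal at each of $b$ and $c$, and with all three vertices attached to the same face. By Lemma \ref{triangle}, each of its two outside neighbors has a \emph{bad color} such that the connector can be colored unless both neighbors have their bad colors. The bad colors depend only on the assignment and move with the shift of that face.

\item A \emph{chain} consists of $k-1$ stages $u_iv_iw_i$ between the same faces $\alpha,\omega$, joined by the edges $v_iu_{i+1}$. Its terminals are at $u_1$ and $v_{k-1}$. By Lemma \ref{stage}(i), some $\delta$ is good for all the $u_i$. For this $\delta$ the chain can be colored starting from $u_1$, avoiding any prescribed color there. The same holds from the other end, possibly with a different $\delta$.
\end{itemize}

A \emph{selector} is the following path of pieces, running between two faces $\alpha$ and $\omega$:
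\[
z\ \text{---}\ \text{connector}\ \text{---}\ \text{chain}\ \text{---}\ u_kv_kw_k .
\]
Here $z$ is a vertex of size $2$. The triangle $u_kv_kw_k$ is a further stage, joined to the chain by $v_{k-1}u_k$, except that $w_k$ has size $3$. The vertex $z$ and the connector are attached to $\alpha$.

The selector has terminal $1$ at $v_k$, terminals $2$ and $3$ at $z$, and terminal $4$ at $w_k$. We draw it so that the edges at terminals $1$ and $2$ border $\alpha$, and those at terminals $3$ and $4$ border $\omega$. Each of these four edges will lead to a connector, attached to $\alpha$ for terminals $1,2$ and to $\omega$ for terminals $3,4$. A coloring of the selector \emph{serves} a terminal if it avoids there the bad color given by that connector.

\begin{lemma}\label{selector}
For every assignment there is a value of $\delta=\rho(\omega)-\rho(\alpha)$ and a coloring of the selector that serves terminal $4$ or serves two of the terminals $1,2,3$.
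\end{lemma}
\begin{proof}
All relevant lists are attached to $\alpha$ or $\omega$, so only $\delta$ matters. Let $\mu$ be the bad color of $z$ for the inner connector.

Suppose first that the stages $1,\dots,k-1$ are all matched. By Lemma \ref{stage}(ii), some $\delta$ is good for all their vertices $u_i$ and $v_i$. It is good for $u_k$ and $v_k$ as well, because $w_k$ has size $3$ and can be colored last. The vertex $z$ has three bad colors, namely $\mu$ and those at terminals $2$ and $3$. One of its two available colors avoids at least two of them.

If this color is not $\mu$, color the stages starting from $v_k$ so as to serve terminal $1$. One of the terminals $2,3$ is served as well. Otherwise terminals $2$ and $3$ are both served, and we color the stages starting from $u_1$, avoiding its bad color. In both cases the inner connector can be colored.

Now suppose that stage $j<k$ is not matched. Delete one color from the list of $w_k$, choosing the bad color at terminal $4$ if it is in the list. This choice does not depend on $\delta$, since $w_k$ and that connector are both attached to $\omega$. We now have $k$ ordinary stages. By Lemma \ref{stage}(i), some $\delta$ is good for $v_i$ for all $i<j$ and good for $u_i$ for all $i>j$, as these are only $k-1$ conditions. Color stage $j$ by Lemma \ref{stage}(iii), and color the other stages outwards from it. Finally, give $z$ a color other than $\mu$ and color the inner connector. Terminal $4$ is served.
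\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

We use the crossover of Lichtenstein \cite{Lic}. This is a fixed CNF formula with a connected plane incidence graph. It has four variables $a,b,a',b'$ in this cyclic order on the outer face, and their values extend to a satisfying assignment if and only if $a=a'$ and $b=b'$.

\medskip
{\bf Proof of Theorem \ref{main}(ii):} {\em Construction.} Given $\Psi$, introduce for each $\xi_i$ a selector and four Boolean variables $s_1,\dots,s_4$, called \emph{signals}. In $\psi$, replace $\xi_i$ and $\neg\xi_i$ by
\[
P=(s_1\wedge s_2)\vee(s_1\wedge s_3)\vee s_4\qquad\text{and}\qquad Q=s_2\wedge s_3 ,
\]
and expand each clause to CNF. To make the incidence graph connected, add one clause consisting of a new variable and all the old ones.

Represent each selector by two nodes, standing for $z$ and $u_kv_kw_k$, joined by an \emph{inner edge}. Join terminal $j$ to the signal $s_j$, and count this edge as a negative occurrence of $s_j$. Draw the whole graph in the plane so that the inner edges are uncrossed and the terminals are arranged as in the definition of a selector. Then make three standard modifications.
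\begin{enumerate}
\item Replace each crossing by a crossover.
\item Split long clauses, using new variables, until every clause has at most three literals.
\item Replace each variable by copies $x_1,\dots,x_d$, one for each occurrence in cyclic order, with the clauses $\neg x_i\vee x_{i+1}$ (indices modulo $d$).
\end{enumerate}
These steps do not change which values of the signals extend to satisfying assignments. We obtain a plane graph $N$ in which every variable occurs once with one sign and twice with the other. The edges of $N$ other than the inner edges are called \emph{wires}. The wires form a connected spanning subgraph, so we can choose a spanning tree $T$ of $N$ consisting of wires. The edges outside $T$ correspond to a spanning tree of the dual of $N$.

Obtain $D$ as follows. Replace each clause by a clause piece. Replace each variable by a variable piece, using the terminal at $b$ for the sign that occurs once. Insert the selectors. Insert a connector in every wire, and also a chain in every wire outside $T$. On a wire leaving a selector, put the connector at the selector's end.

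Each chain, including those in the selectors, runs between the two faces of $N$ on the sides of its edge. These faces are distinct. Every vertex of $D$ is incident with a face coming from $N$. We attach the vertices not yet attached to such faces, drawing each connector so that its three vertices lie on a common one. Since the chains correspond to a spanning tree of the dual, their values $\delta$ can be chosen independently, and they determine the shifts up to a common constant.

\medskip
{\em Suppose that $\Psi$ is true.} Consider any assignment. Apply Lemma \ref{selector} to each selector, and let a signal be true exactly when its terminal is served. Then $P$ or $Q$ holds for each selector. Let $\xi_i$ be true if $P$ holds and false otherwise. As $\Psi$ is true, the values of the signals extend to a satisfying assignment of the formula of $N$.

Make the variable piece \emph{responsible} for a wire if the corresponding occurrence is true. Make the other end responsible otherwise. A variable piece is then responsible for the occurrences of one sign, a clause piece for a proper subset of its wires, and a selector only for served terminals.

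For each chain on a wire, choose $\delta$ so that the chain can be colored starting from the end farther from the responsible piece. All shifts are now fixed. Color $D$ in four rounds.
\begin{enumerate}
\item Color each chain that lies between a connector and the responsible piece of its wire. Start at the connector and avoid the bad color there.
\item Color the variable pieces, clause pieces and selectors. On a wire for which a piece is responsible, it has to avoid one color, determined by the adjacent connector or by the adjacent colored chain. This is possible by the properties of the pieces.
\item Color each remaining chain, starting at its colored neighbor.
\item Color the connectors on the wires. Each has a neighbor that avoids its bad color.
\end{enumerate}
Hence $D^+$ is $A$-colorable.

\medskip
{\em Suppose that $\Psi$ is false.} Fix values of the $\xi_i$ for which $\psi$ is unsatisfiable. We construct an assignment with no coloring.

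Let every edge of a triangle, and every edge $v_iu_{i+1}$, forbid equal colors. Index the stages of each chain by the elements $\gamma\in A\setminus\{0\}$, and give $w$ the list $\{-\gamma,g-\gamma\}$ in the stage with index $\gamma$. Give all other vertices the list $\{0\}$, $\{0,g\}$ or $\{0,g,s\}$, according to their size.

Each terminal receives a \emph{special color} from the list of its vertex. This color is $s$ in variable pieces and connectors, and it is $0$ at the ends of chains. The terminals of a clause piece get distinct special colors. In a selector, the special color is $0$ at terminal $1$, $g$ at terminal $3$ and $s$ at terminal $4$. At $z$ it is $0$ towards the inner connector. At terminal $2$ it is $0$ if $\xi_i$ is true and $g$ otherwise. On each edge joining two terminals, forbid the difference of their special colors.

Assume that there are shifts and a coloring. The stage with index $\gamma$ shows that $\delta\ne\gamma$. So $\delta=0$ for every chain, and we may take all shifts to be $0$. Call a terminal \emph{open} if its vertex does not have its special color. Every edge joining two terminals has an open end.

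In a connector or a variable piece, $b$ or $c$ has color $s$. In a chain, all the $u_i$ have one color of $\{0,g\}$ and all the $v_i$ have the other. So a connector or a chain has at most one open terminal. It follows that every wire has an open terminal at one of its two ends.

The open terminals of a variable piece all have the same sign. Give the variable a value that makes these occurrences true. Each clause piece has a terminal that is not open, so every clause is satisfied. Also, if a signal is true, then the corresponding terminal of its selector is open.

In a selector, $w_k$ has color $s$, so terminal $4$ is not open. If terminal $1$ is open, then $v_k$ has color $g$ and $u_1$ has color $0$. Passing through the inner connector, we find that $z$ has color $g$. Hence terminals $1$ and $3$ are not both open. If $\xi_i$ is true, terminals $2$ and $3$ are not both open, so $Q$ is false. If $\xi_i$ is false, terminals $1$ and $2$ are not both open, so $P$ is false. Thus $\psi$ is satisfiable with the fixed values of the $\xi_i$, a contradiction.

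Therefore $\Psi$ is true if and only if the dual of $D^+$ is $A$-connected. The construction takes polynomial time.
\finish

\section{Graphs with Large Edge-connectivity}\label{connected}

The applications rest on a version of the $2$-sum operation of \cite{Koch01,HLL}.

\begin{lemma}\label{sum}
Let $H$ be a graph that is not $A$-connected, and let $e=uv$ be an edge such that $H/e$ is $A$-connected. Obtain $G'$ from disjoint graphs $G$ and $H-e$ by identifying $u$ and $v$ with two distinct vertices of $G$. Then $G'$ is $A$-connected if and only if $G$ is.
\end{lemma}
\begin{proof}
Suppose that $G$ is $A$-connected, and let $\beta$ be a zero-sum function on $V(G')$. Since $H/e$ is $A$-connected, some nowhere-zero function on $H-e$ has boundary $\beta$ outside $\{u,v\}$. What remains of $\beta$ is a zero-sum function on $V(G)$, and it can be realized in $G$.

Conversely, let $\beta_G$ and $\beta_H$ be zero-sum functions that cannot be realized in $G$ and $H$, respectively. Suppose that a nowhere-zero $f$ on $G'$ has boundary $\beta_G+\beta_H$. The boundary of $f$ on $H-e$ agrees with $\beta_H$ outside $\{u,v\}$. It agrees at $u$ and $v$ too, since otherwise a nonzero value on $e$ would realize $\beta_H$ in $H$. So $f$ realizes $\beta_G$ in $G$, a contradiction.
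\end{proof}

{\bf Proof of Theorem \ref{dich}:} The graphs in our reductions are connected, so we may assume that $\lambda\ge2$. Suppose that some $\lambda$-edge-connected graph $H$ is not $A$-connected, and choose one with the fewest vertices. Fix an edge $e=uv$ of $H$. The graph $H/e$ is a single vertex or is $\lambda$-edge-connected, so it is $A$-connected.

Let $Z$ consist of two copies of $H-e$ that share $u$ and $v$. An edge-cut of $Z$ separating $u$ from $v$ has at least $2(\lambda-1)\ge\lambda$ edges. Any other edge-cut contains a copy of an edge-cut of $H$. Thus $Z$ is $\lambda$-edge-connected.

Given a connected graph $G$, add a copy of $Z$ between the ends of each edge of a spanning tree. The new graph is $\lambda$-edge-connected, and by Lemma \ref{sum} it is $A$-connected if and only if $G$ is. Now apply Theorem \ref{main}(i).

For the planar statement, choose $H$ minimal among planar graphs. Then $H/e$ is planar, and $H-e$ can be drawn with $u$ and $v$ on the outer face. So the construction preserves planarity, and Theorem \ref{main}(ii) applies.
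\finish

{\bf Proofs of Theorem \ref{sharp} and Corollary \ref{equiv}:} For (a), (b) and (c), Theorem \ref{dich} shows that one example in the class suffices. Kr\'al', Pangr\'ac and Voss \cite{KPV} constructed a simple bipartite planar graph that is not $\Z_3$-colorable, and its dual serves for (a). The Petersen graph has no nowhere-zero $4$-flow and serves for (b). A cycle of length $k$ serves for (c).

For (d), let $t\ge3$ and let $H$ be $K_{3,t}$ with an extra edge $e$ inside the class of size three; this example appears in \cite{LMSWW}. In a nowhere-zero $\Z_3$-flow, each vertex of the other class sends equal amounts to its three neighbors. The neighbor not incident with $e$ shows that these amounts sum to zero, so $e$ has value zero. Hence $H$ is not $\Z_3$-connected. On the other hand, $H/e$ reduces to a single vertex by repeatedly contracting pairs of parallel edges, so it is $\Z_3$-connected.

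By edge-transitivity, $\tau_f(K_{3,t})=3t/(t+2)$. Choose $t$ so that this exceeds $3-\varepsilon$. Given a connected graph $G$, add a copy of $H-e$ between the ends of each edge of a spanning tree. Any choice of one spanning tree in each copy forms a spanning tree of the new graph. So the new graph has $\tau_f\ge 3t/(t+2)$, and (d) follows from Lemma \ref{sum} and Theorem \ref{main}(i).

In Corollary \ref{equiv}, the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. If (a) fails, then the problem is $\PP$-complete by Theorem \ref{dich}. Then (c) would give $\PP\subseteq\Sigma_2^p$, and hence $\PP=\Sigma_2^p$. The proof for 5GCC is the same.
\finish

The parity of $|A|$ is used only in Lemma \ref{stage}. We do not know whether Theorem \ref{main}(ii) also holds for groups of even order.

\end{document}
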